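\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\hold}{\mathrm{hold}^*}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Lot Sizing in Deep Distribution Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study dynamic lot sizing in a distribution network with $k$ levels. A product moves down a rooted tree to meet demands that vary over time. Every order incurs a fixed cost, and the cost of holding stock does not decrease as the stock moves downstream. For two levels, the standard linear programming relaxation is known to give a constant factor approximation. For $k$ levels, the best guarantees known in terms of $k$ grow linearly.

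We give a deterministic $O(\log^* k)$ approximation for the classical model, in which each facility has a fixed holding rate. When holding rates may change over time we give a deterministic $O(\log k)$ approximation. We also show that in this second model the integrality gap of the standard relaxation is $\Theta(\log k)$. In particular, the constant gap for two levels does not extend to arbitrary trees.
\end{abstract}

\section{Introduction}

We study the problem of planning orders in a supply chain that has the shape of a tree. The root buys a product from an outside supplier, and every other facility orders it from its parent. Demands occur at the facilities over a finite horizon and must be met on time. A facility pays a fixed cost for each order, whatever its size, and a holding cost for each unit that it carries from one period to the next. The goal is to choose the order times so as to minimize the total cost. We refer to this as distribution lot sizing, or DLS, and we write $k$ for the number of levels of the tree.

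Think of a manufacturer that ships from a plant to national warehouses, from there to regional depots, and finally to stores. Storage becomes more expensive as goods approach the customer, so stock should wait upstream and move down just before it is needed. If ordering is free, this is the optimal plan. If holding is free, every facility should order once, at the start. Between these extremes each facility must find its own balance, and the choices interact: a store that orders one day before its depot is restocked receives goods that have waited through the depot's entire previous cycle.

For two levels, DLS is the one-warehouse multi-retailer problem, and Levi et al.~\cite{LRSS08} showed how to round its natural linear program at a constant factor loss. For more levels, the difficulty is that a small mismatch in timing can occur at every level, and these mismatches add up. To our knowledge, the best guarantee in terms of the depth is the $k$-approximation of Stauffer~\cite{Sta18}. This leaves two questions. Can the linear dependence on $k$ be avoided? And does the linear program have a constant integrality gap on all trees?

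\paragraph{Our results and techniques.}
We answer the first question positively and the second negatively. Throughout, ordering costs do not depend on time, and holding rates do not decrease from a parent to a child. The latter is the usual assumption of nonnegative echelon costs.

For holding rates that are stationary, that is, constant over time, we obtain an $O(\log^* k)$ approximation. We group the facilities into layers so that the holding rate at least doubles from each layer to the next. The holding cost of a demand is then a sum of one term per layer. We first show that a constant factor loss in ordering cost suffices to control the {\em largest} of these terms. Applied to the whole tree, this gives each demand a valid route whose sum of terms may be too large. Applied to short bands of layers, it gives cheap pieces of routes that may not fit together. We join a short piece to a longer one by adding a constant number of orders between consecutive existing orders. Because rates grow geometrically, a piece spanning $O(\log B)$ layers can be joined to one spanning $B$ layers at negligible holding cost. Thus $O(\log^* k)$ rounds suffice.

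For holding rates that vary over time we obtain an $O(\log k)$ approximation. Each facility inherits the order times of its parent, adds some of its own, and discards those it cannot afford. Discarding an order delays the goods that used it. We give the orders ranks from a binary counter, and discard them in such a way that the total delay is bounded in terms of the rank rather than the depth. The same algorithm handles nonlinear holding costs that differ from demand to demand.

Finally, we construct instances with time-varying linear holding costs whose integrality gap is $\Omega(\log k)$. This determines the gap of the relaxation up to a constant factor, and separates the two models. It is not a hardness result. We do not know whether either model admits a constant factor approximation, or whether the gap is bounded for stationary rates.

\paragraph{Related work.}
Lot sizing at a single facility was solved by Wagner and Whitin~\cite{WW58}, and Veinott~\cite{Vei69} studied its extension to trees. The problem is NP-hard already for two levels~\cite{AJR89}. If demand arrives at a constant rate over an infinite horizon, power-of-two policies are nearly optimal in very general networks~\cite{Rou86}. These policies rely on periodicity, which is absent in our setting.

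For two levels, Levi et al.~\cite{LRSS08} obtain a factor of $1.8$, and Stauffer et al.~\cite{SMRG11} give a combinatorial $2$-approximation. Besides the $k$-approximation for monotone holding costs, Stauffer~\cite{Sta18} gives a $(2k-1)$-approximation that does not require monotonicity. Our results do not cover that case. Assembly systems, in which many components flow towards one final product, admit a $2$-approximation at any depth~\cite{LRS06}. Bosman and Olver~\cite{BO20} obtain factors doubly logarithmic in the length of the horizon for inventory routing and submodular joint replenishment.

If all facilities have the same holding rate, then DLS with time reversed is offline multi-level aggregation. For the deadline version of that problem, Becchetti et al.~\cite{BMV+09} and Bienkowski et al.~\cite{BBB+20} give $2$-approximations. The latter algorithm works down the tree and lets each node keep a minimal subset of its parent's service times, and both of our algorithms borrow this scheme. In DLS a node also needs order times that its parent does not have, and most of our work goes into handling these. We use the filtering technique of Lin and Vitter~\cite{LV92} and, as in~\cite{LRSS08,BBC+15}, a continuous-time view of the fractional solution. Our ranks follow the binary counter of Bentley and Saxe~\cite{BS80}. Recursion on blocks of logarithmic length is familiar from range queries~\cite{Yao82}.

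\section{Problem definition and preliminaries}

An instance of DLS consists of a rooted tree, periods $1,\dots,T$, and a set of demands. We write $p(v)$ for the parent of node $v$. The root has depth $1$ and the largest depth is $k$. Node $v$ has an ordering cost $K_v\ge 0$, and pays $h_v(t)\ge 0$ for each unit that it carries from period $t$ to period $t+1$. Its {\em echelon rate} is $e_v(t)=h_v(t)-h_{p(v)}(t)$, with $e_v=h_v$ at the root. We assume that $e_v(t)\ge 0$. The instance is {\em stationary} if no $h_v(t)$ depends on $t$.

A demand $\delta$ asks for $q_\delta$ units at a node $v_\delta$ in period $d_\delta$. Let $P_\delta$ be the path from the root to $v_\delta$. We delete all nodes that lie on no such path.

A solution specifies a set $S_v$ of order periods for each node. It also gives each demand a {\em route}: a choice of $t_u\in S_u$ for $u\in P_\delta$ that is nondecreasing along the path and has $t_{v_\delta}\le d_\delta$. The cost of the solution is
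\[
\sum_v K_v|S_v|+\sum_\delta\sum_{u\in P_\delta} g_{\delta,u}(t_u),
\qquad\text{where}\qquad
g_{\delta,u}(t)=q_\delta\sum_{s=t}^{d_\delta-1}e_u(s).
\]
The two parts are the ordering cost and the holding cost. Each function $g_{\delta,u}$ is nonnegative and nonincreasing.

The standard multicommodity relaxation is given below. The variable $y_{v,t}$ stands for an order at $v$ in period $t$. The variable $x_{\delta,u,t}$, defined for $u\in P_\delta$ and $t\le d_\delta$, is the fraction of $\delta$ that reaches $u$ in period $t$.
\begin{align*}
\textrm{minimize}\quad & \sum_{v,t}K_v\,y_{v,t}+\sum_{\delta,u,t}g_{\delta,u}(t)\,x_{\delta,u,t}\\
\textrm{subject to}\quad & \sum_t x_{\delta,u,t}=1 && \forall \delta,u\\
& \sum_{s\le t}x_{\delta,u,s}\le\sum_{s\le t}x_{\delta,p(u),s} && \forall\delta,t,\ u\ne\textrm{root}\\
& 0\le x_{\delta,u,t}\le y_{u,t} && \forall\delta,u,t
\end{align*}
All variables are nonnegative. For our algorithms we fix an optimal solution $(x,y)$. Let $Y_v=\sum_t y_{v,t}$, and note that $Y_v\ge1$. For a real interval $I$, let $y_v(I)$ be the sum of $y_{v,t}$ over the periods in $I$. We write $F_{\delta,u}(t)=\sum_{s\le t}x_{\delta,u,s}$, and $\hold(\delta)$ for the holding cost of $\delta$ in $(x,y)$.

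Our algorithms place orders at real times, which we call {\em points}. At the end each point $t$ becomes the period $\max\{1,\lceil t\rceil\}$. This preserves the order of times along a route, respects deadlines, and moves nothing earlier. A {\em partial route} is a nondecreasing choice of points along a subpath of $P_\delta$, none later than $d_\delta$. Given several partial routes that end at $v_\delta$, we can {\em merge} them by taking at each node the latest time that any of them uses there. The result is again a partial route. Logarithms written $\log$ are to base $2$.

\section{An $O(\log^* k)$ approximation for stationary rates}
\label{sec:stationary}

In this section node $v$ has a fixed rate $h_v$. We first write the holding cost of a demand as a sum over layers. We then give a procedure that controls the largest term of this sum, and a way of joining partial routes. The main algorithm applies these two tools to bands of layers of rapidly increasing lengths.

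For $v\in P_\delta$, let $a_v(\delta)$ and $b_v(\delta)$ be the first periods in which $F_{\delta,v}$ reaches $1/3$ and $2/3$ respectively. We omit $\delta$ when only one demand is under discussion. Both $a_v$ and $b_v$ are nondecreasing along the path, and
\begin{equation}
\label{eq:mass}
y_v([a_v,b_v])\ge\tfrac13,\qquad y_v([b_v,d])\ge\tfrac13 .
\end{equation}

\paragraph{Layers.}
Nodes of rate zero lie at the top of the tree. They order once, in period $1$, and need no further attention. For any other node let $H_v$ be $h_v$ rounded up to an integer power of two. The {\em layer} of $v$ is the number of distinct values of $H$ on the path from the root to $v$. For a demand $\delta$, let $u_j$ be the first node of $P_\delta$ in layer $j$, and define
\[
c_j=H_{u_j}(d-a_{u_j}).
\]

\begin{lemma}
\label{lem:layers}
A route $(t_v)$ for $\delta$ has holding cost at most $q\sum_j H_{u_j}(d-t_{u_j})$. Moreover, $q\sum_j c_j\le 12\,\hold(\delta)$.
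\end{lemma}
\begin{proof}
The goods spend at most $d-t_{u_j}$ periods in layer $j$, at a rate of at most $H_{u_j}$. This proves the first claim.

At least a third of the demand reaches $u$ by period $a_u$, so $\hold(\delta)\ge\frac q3\sum_u e_u(d-a_u)$. The last sum is the holding cost of one unit that reaches each $u$ at time $a_u$. Replacing the rates $h$ by $H$ at most doubles this cost. Under the rates $H$, the echelon rate of $u_j$ is at least $H_{u_j}/2$. Hence $2\sum_u e_u(d-a_u)\ge\frac12\sum_j c_j$, which gives the second claim.
\end{proof}

\paragraph{Controlling the largest term.}
Consider a connected subtree $Z$ whose nodes have positive rates. Suppose that each demand whose path meets $Z$ has a {\em budget} $\theta_\delta$, which is zero or an integer power of two, such that
\begin{equation}
\label{eq:budget}
\theta_\delta\ge H_v\,(d_\delta-a_v(\delta))\qquad\text{for all }v\in P_\delta\cap Z.
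\end{equation}
Write $\ell_v(\delta)=\theta_\delta/H_v$. Algorithm~\ref{alg:max} processes $Z$ from the top down. At each node it keeps a set of points, and every demand passing through the node {\em sits} on one of them. Demands only move to later points.

\begin{algorithm}[ht]
\caption{Rounding with budgets}
\label{alg:max}
Given: a subtree $Z$ and budgets satisfying \eqref{eq:budget}. Return: a set of points for each node of $Z$.
\begin{algorithmic}[1]
\FORALL{$v\in Z$, parents before children}
\STATE Copy the points of the parent, and the positions of the demands with $v\in P_\delta$. Call $\delta$ {\em overdue} if it sits before $d_\delta-2\ell_v(\delta)$. At the top of $Z$ there are no copied points and every demand is overdue.
\STATE \label{step:add} For each overdue $\delta$ with no copied point in $[d_\delta-2\ell_v(\delta),\,b_v(\delta)]$, add the point $d_\delta-2\ell_v(\delta)$.
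\STATE \label{step:move} Move each overdue $\delta$ to the first point at or after $d_\delta-2\ell_v(\delta)$.
\WHILE{some point $t$ carries no demand, or has a next point $t^+$ with $t^+\le b_v(\delta)$ for all $\delta$ on $t$}
\STATE Move the demands on $t$, if any, to $t^+$, and delete $t$.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

The danger in adding a point is that another demand may already sit beyond it and so be unable to use it. Many such demands could then force many orders within a short interval. The next lemma rules this out, using the fact that all the lengths $\ell_v(\delta)$ shrink by the same factor from one node to the next.

\begin{lemma}
\label{lem:max}
Algorithm~\ref{alg:max} returns at most $6Y_v$ points at node $v$. Each demand has a partial route along $P_\delta\cap Z$ with $d_\delta-2\theta_\delta/H_v\le t_v\le b_v(\delta)$ at every node.
\end{lemma}
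\begin{proof}
We show that from Step~\ref{step:move} on, the position $t$ of each demand $\delta$ at $v$ satisfies:
\begin{enumerate}
\item[(i)] $d_\delta-2\ell_v(\delta)\le t\le b_v(\delta)$;
\item[(ii)] no point lies in $[d_\delta-\ell_v(\delta),\,t)$.
\end{enumerate}
By \eqref{eq:budget} we have $d_\delta-\ell_v(\delta)\le a_v(\delta)\le b_v(\delta)$. So Steps~\ref{step:add} and~\ref{step:move} establish both properties for overdue demands.

Now let $\delta'$ be a demand that is not overdue, sitting on a copied point $t'$. Property (i) holds because $b_v(\delta')\ge b_{p(v)}(\delta')$. No copied point violates (ii), because $\ell_v(\delta')\le\ell_{p(v)}(\delta')$. Suppose that the point $z=d_\delta-2\ell_v(\delta)$, added for some demand $\delta$, lies in $[d_{\delta'}-\ell_v(\delta'),t')$. There is no copied point in $[z,b_v(\delta)]$, so
\[
d_{\delta'}\ge t'>b_v(\delta)\ge d_\delta-\ell_v(\delta).
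\]
It follows that $\ell_v(\delta')\ge d_{\delta'}-z>\ell_v(\delta)$. Budgets are zero or powers of two, and therefore $\theta_{\delta'}\ge2\theta_\delta$. Let $\Delta=1/H_{p(v)}-1/H_v\ge0$, and let $t$ be the position of $\delta$ at the parent. Then
\[
d_{\delta'}-\ell_{p(v)}(\delta')\le z-\theta_{\delta'}\Delta\le z-2\theta_\delta\Delta
= d_\delta-2\ell_{p(v)}(\delta)\le t<z<t'.
\]
Thus $t$ violates (ii) for $\delta'$ at the parent, a contradiction. Deletions preserve both properties, so the final positions form the required partial routes.

To count the points, let $t$ be a surviving point with neighbors $t^-<t<t^+$, where a missing neighbor is $-\infty$ or $\infty$. Some demand $\delta$ on $t$ has $b_v(\delta)<t^+$. By (ii) it also has $t^-<d_\delta-\ell_v(\delta)\le a_v(\delta)$. Hence $y_v((t^-,t^+))\ge1/3$ by \eqref{eq:mass}. Each period lies in at most two of these intervals, so there are at most $6Y_v$ points.
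\end{proof}

\paragraph{Joining partial routes.}
A cheap partial route may end too late to continue along a longer one. We will hold it back at some time $z$ until the longer route has passed $z$. This needs an order at the same time $z$ at many consecutive nodes. We therefore take $z$ from a fixed family of grids, and make sure that only a few grid points can ever be needed between two existing points.

Let $U$ be a finite set of points and let $\Lambda\ge2$ be an integer. A {\em scale} is a number $\Lambda^i$ with $i\in\mathbb Z$. The {\em $\Lambda$-completion} of $U$ is obtained by adding the following points for each pair $s<s'$ of consecutive points of $U$, where $G=s'-s$.
\begin{itemize}
\item For each of the three scales $w\in[G/\Lambda^3,G)$, we add the two multiples of $w$ in $[s'-2w,s')$.
\item For the smallest scale $w_0\ge G$, we add the multiple of $w_0$ in $(s,s')$, if there is one.
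\end{itemize}

\begin{lemma}
\label{lem:completion}
The $\Lambda$-completion has at most $8|U|$ points. It contains every multiple $z$ of a scale $w$ for which $U$ meets both $[z-\Lambda^2w,z)$ and $(z,z+2w]$.
\end{lemma}
\begin{proof}
At most seven points are added per pair. Suppose that $z\notin U$, and let $s<z<s'$ be its neighbors in $U$. Then $z\ge s'-2w$ and $G\le(\Lambda^2+2)w\le\Lambda^3w$. If $w<G$, the first rule adds $z$. Otherwise $z$ is a multiple of $w_0$, and the second rule adds it.
\end{proof}

\paragraph{Main algorithm.}
Let $B_0=32$ and $B_{n+1}=2^{B_n/4}$, and let $N$ be the first index with $B_N\ge k$. Since $B_{n+1}/8\ge2^{B_n/8}$, we have $N=O(\log^*k)$. A {\em band of phase $n$} consists of the layers $sB_n+1,\dots,(s+2)B_n$ for an integer $s\ge0$. Every layer belongs to at most two bands of a phase, and lies in the first half of exactly one.

Let $M_v$ be the set of periods in which $\sum_{s\le t}y_{v,s}$ first reaches a positive multiple of $1/3$. Then $|M_v|\le3Y_v$, and $M_v$ meets every interval $I$ with $y_v(I)\ge1/3$.

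\begin{algorithm}[ht]
\caption{Rounding for stationary rates}
\label{alg:star}
Given: the LP solution $(x,y)$. Return: a set of points for each node of positive rate.
\begin{algorithmic}[1]
\FOR{$n=0$ to $N$}
\FORALL{bands of phase $n$}
\STATE For each demand that meets the band, let its budget be the largest of its values $c_j$ in the band, rounded up to a power of two if it is positive.
\STATE Run Algorithm~\ref{alg:max} on each connected component of the band.
\ENDFOR
\STATE Let $U_v^n$ consist of $M_v$ and the points that these runs return at $v$.
\STATE Give each node $v$ the $B_n^2$-completion of $U_v^n$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The budgets in Algorithm~\ref{alg:star} satisfy \eqref{eq:budget}, since a node $v$ of the path in layer $j$ has $H_v=H_{u_j}$ and $a_v\ge a_{u_j}$. Fix a demand, and let $\theta_n(j)$ be its budget in the band of phase $n$ whose first half contains layer $j$. A budget is at most twice the sum of the values $c_i$ in its band, and each band is used for at most $B_n$ values of $j$. Therefore
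\begin{equation}
\label{eq:sum}
\sum_j\theta_n(j)\le4B_n\sum_j c_j .
\end{equation}

The next lemma extends a cheap partial route one phase at a time.

\begin{lemma}
\label{lem:extend}
For every $n\le N$ and every layer $j$ met by $P_\delta$, there is a partial route $(t_v)$ on the nodes of $P_\delta$ in layers $j,\dots,j+B_n-1$ such that $t_v\le b_v$ throughout and
\[
H_{u_j}(d-t_{u_j})\le2\theta_0(j)+\sum_{i=1}^n\frac{4\theta_i(j)}{B_i^2}.
\]
\end{lemma}
\begin{proof}
Let $\theta=\theta_n(j)$. The corresponding band contains all the layers in question. On these layers, Lemma~\ref{lem:max} gives a partial route $(A_v)$ with $A_v\in U_v^n$ and $d-2\theta/H_v\le A_v\le b_v$. If $n=0$ or $\theta=0$, this route suffices.

Otherwise let $(R_v)$ be the shorter route given by induction. Put $\Lambda=B_n^2$ and $D=2\theta/H_{u_j}$. Choose a scale $w$ and a multiple $z$ of $w$ with
\[
D/\Lambda^2\le w<D/\Lambda\qquad\text{and}\qquad d-2w<z\le d-w .
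\]
Define $t_v=\max\{A_v,\min\{R_v,z\}\}$ where $R_v$ is defined, and $t_v=A_v$ at the remaining nodes. Clearly $t_v\le b_v$.

The times $t_v$ are nondecreasing within each of the two parts. A node $v$ in the second part has $H_v\ge2^{B_{n-1}}H_{u_j}=\Lambda^2H_{u_j}$, and so $A_v\ge d-D/\Lambda^2\ge z$. Hence the times do not decrease between the two parts either.

Next we check that $v$ has a point at $t_v$. If $t_v$ is neither $A_v$ nor $R_v$, then $t_v=z$ and $A_v<z<R_v$. In this case $A_v\ge d-D\ge z-\Lambda^2w$. By \eqref{eq:mass}, $M_v$ has a point in $[b_v,d]$, and this interval is contained in $(z,z+2w]$ because $b_v\ge R_v>z$. By Lemma~\ref{lem:completion}, the completion of $U_v^n$ contains $z$.

Finally, $t_{u_j}\ge\min\{R_{u_j},z\}$ and $H_{u_j}(d-z)<2wH_{u_j}<4\theta/B_n^2$. This gives the bound.
\end{proof}

We can now bound both parts of the cost.

\begin{theorem}
\label{thm:star}
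For stationary rates, Algorithm~\ref{alg:star} is a deterministic polynomial time $O(\log^*k)$ approximation for DLS, relative to the LP. Its holding cost is within a constant factor of the LP's holding cost.
\end{theorem}
\begin{proof}
We have $|U_v^n|\le12Y_v+3Y_v$, so node $v$ places at most $120(N+1)Y_v$ orders.

For a demand $\delta$, apply Lemma~\ref{lem:extend} with $n=N$ to every layer. Since $B_N\ge k$, all the resulting partial routes end at $v_\delta$. Merge them, round the points to periods, and use period $1$ at the nodes of rate zero. By Lemma~\ref{lem:layers} and \eqref{eq:sum}, this route has holding cost at most
\[
q\Big(8B_0+\sum_{i\ge1}\frac{16}{B_i}\Big)\sum_jc_j\le257\,q\sum_jc_j\le3084\,\hold(\delta).
\]
Algorithm~\ref{alg:max} adds at most one point per demand at each node. Also $B_N\le\max\{32,2^{k/4}\}$, so all numbers have polynomial length. The running time is therefore polynomial.
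\end{proof}

\section{An $O(\log k)$ approximation for time-varying rates}
\label{sec:general}

When rates vary over time, the layers of the previous section are not available. We instead bound every term $g_{\delta,u}$ separately. The only property that we use is that these functions are nonnegative and nonincreasing.

For each $u\in P_\delta$ we seek a partial route that starts at $u$ no earlier than the median time of the LP there and still meets the deadline. We measure how late such a route is by the fraction of the demand that the LP has already delivered. This fraction starts near $1/2$ and must stay below $1$. It grows when the point used by the route is deleted. We allow two kinds of deletion: one moves the route to a point of higher rank, and the other can be repeated any number of times without the delays adding up.

Spread the LP values of period $t$ uniformly over $(t-1,t]$. Let $\mu_v$ be the measure on $(0,T]$ obtained in this way from $y_v$, and extend $F_{\delta,v}$ by linear interpolation. Then $F_{\delta,v}$ is continuous and nondecreasing, equals $0$ at time $0$, and equals $1$ from $d_\delta$ on. For $s\le t$,
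\begin{equation}
\label{eq:F}
F_{\delta,v}(t)\le F_{\delta,p(v)}(t)\qquad\text{and}\qquad F_{\delta,v}(t)\le F_{\delta,v}(s)+\mu_v(s,t].
\end{equation}
Let $R=\lfloor\log k\rfloor$ and $\gamma=1/(4R+6)$. In Algorithm~\ref{alg:rank}, every point $t$ has a rank $r(t)$.

\begin{algorithm}[ht]
\caption{Rounding for time-varying rates}
\label{alg:rank}
Given: the LP solution $(x,y)$. Return: a set of points for each node.
\begin{algorithmic}[1]
\FORALL{nodes $v$, parents before children}
\STATE Copy the points of the parent, if any, with their ranks.
\STATE \label{step:promote} Let $2^\rho$ be the largest power of two dividing the depth of $v$. Raise every rank below $\rho$ to $\rho$.
\STATE \label{step:fresh} Add the point $T$, and each time $t$ at which $\mu_v(0,t]$ first reaches a positive multiple of $\gamma$. Those not already present get rank $\rho$.
\STATE Apply the following rules until neither applies.
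\STATE \quad (A) If $t<t'$ are consecutive, $r(t)<r(t')$, and $\mu_v(t,t']\le(r(t')-r(t))\gamma$, delete $t$.
\STATE \quad (B) If $s<t<t'$ are consecutive, have equal ranks, and $\mu_v(s,t']\le\gamma$, delete $t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

By induction, every rank at depth $i$ is the position of a one in the binary expansion of $i$. So ranks lie between $0$ and $R$. Furthermore, no copied point has rank $\rho$ before Step~\ref{step:promote}, because bit $\rho$ of $i-1$ is zero. We first bound the number of orders.

\begin{lemma}
\label{lem:count}
Algorithm~\ref{alg:rank} returns at most $(18R+26)Y_v$ points at node $v$.
\end{lemma}
\begin{proof}
List the final points in increasing order. Call a consecutive pair an ascent, a descent or a tie according to how the rank changes. Let $a$ be the total increase in rank over all ascents. There are at most $a$ ascents and at most $a+R$ descents, and hence at most $2a+R+1$ maximal runs of ties. Group the ties in each run into adjacent pairs, leaving at most one over. Let $b$ be the total number of pairs. The number of points is at most
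\[
1+a+(a+R)+(2a+R+1)+2b=4a+2b+2R+2 .
\]
Rule (A) does not apply, so the ascents span a measure of at least $a\gamma$. Rule (B) does not apply, so the pairs of ties span a measure of at least $b\gamma$. These intervals are disjoint, and thus $a+b\le Y_v/\gamma$. The claim follows since $Y_v\ge1$.
\end{proof}

We next show that the deletions do not make any demand late.

\begin{lemma}
\label{lem:delay}
Let $u\in P_\delta$, and let $m$ be the first time with $F_{\delta,u}(m)=1/2$. Then $\delta$ has a partial route from $u$ to $v_\delta$ that starts at or after $m$.
\end{lemma}
\begin{proof}
After Step~\ref{step:fresh} at $u$, put a marker on the first point at or after $m$. Follow the algorithm down to $v_\delta$. Copy the marker along with its point, and move it to the next point whenever its own is deleted. Write $f_v=F_{\delta,v}-1/2$. We claim that the position $t$ of the marker at the current node $v$ always satisfies:
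\begin{enumerate}
\item[(i)] $f_v(t)\le(2r(t)+2)\gamma$;
\item[(ii)] $f_v(s)\le(2r(t)+1)\gamma$ for every point $s<t$ with $r(s)\ge r(t)$.
\end{enumerate}
Say that the marker {\em has slack} if $f_v(t)\le(2r(t)+1)\gamma$. This implies both properties, since $f_v$ is nondecreasing. Initially $f_u(t)\le\mu_u(m,t]\le\gamma$, so the marker has slack.

Passing to a child preserves both properties by \eqref{eq:F}. If Step~\ref{step:promote} raises the rank of $t$, then (i) shows that the marker has slack afterwards. If it does not, then $r(t)>\rho$, and the points that are raised or added play no role in (ii). Deleting a point other than $t$ is harmless.

If rule (A) deletes $t$, then $r(t')\ge r(t)+1$ and
\[
f_v(t')\le(2r(t)+2)\gamma+(r(t')-r(t))\gamma\le(2r(t')+1)\gamma,
\]
so the marker has slack. If rule (B) deletes $t$, let $r$ be the common rank of $s$, $t$ and $t'$. By (ii), $f_v(s)\le(2r+1)\gamma$. This gives (i) for $t'$, because $f_v(t')\le f_v(s)+\gamma$. It also gives (ii), because every remaining point before $t'$ is at or before $s$. The claim follows.

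The final positions of the marker at successive nodes are nondecreasing. At $v_\delta$ we have $F_{\delta,v_\delta}(t)\le1/2+(2R+2)\gamma<1$, and so $t<d_\delta$.
\end{proof}

The two lemmas yield the guarantee.

\begin{theorem}
\label{thm:log}
Algorithm~\ref{alg:rank} is a deterministic polynomial time $(18\lfloor\log k\rfloor+26)$-approximation for DLS, relative to the LP. This holds for arbitrary nonnegative nonincreasing functions $g_{\delta,u}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:count} bounds the ordering cost. For a demand $\delta$, merge the partial routes of Lemma~\ref{lem:delay} over all $u\in P_\delta$, and round to periods. At node $u$ the resulting route uses a period $t_u\ge\lceil m\rceil$, with $m$ as in that lemma. The LP brings at least half of the demand to $u$ by period $\lceil m\rceil$. Hence $g_{\delta,u}(t_u)\le2\sum_tg_{\delta,u}(t)x_{\delta,u,t}$, and the route costs at most $2\,\hold(\delta)$. We may assume that $y\le1$, so each node handles polynomially many points.
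\end{proof}

\section{An $\Omega(\log k)$ integrality gap}
\label{sec:gap}

We now show that Theorem~\ref{thm:log} is tight for the LP. We describe the instance by a random process that generates one path from the root to a leaf. The tree contains all possible outcomes, so the orders at a node cannot depend on coins that are flipped below it.

Each node will have up to $\Theta(\log k)$ {\em marked} periods, and it is not yet known which of them will be useful. The LP places a small fractional order in each of them. For almost every node, enough marks turn out to be useful that these fractions add up to one. An integral solution has to choose among the marks, and we show that its choices fail much more often.

\paragraph{The instance.}
Fix an integer $Q\ge1$. Let $L=100Q$, $k=4^L$, $T=2^k+1$ and $W=e^{16Q}$. The process maintains two numbers $\alpha<\beta$ and a set of marks. It starts with $\alpha=1$, $\beta=T$ and no marks, and runs $\Build(L)$.

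\begin{algorithm}[ht]
\caption{The procedure $\Build(i)$}
\label{alg:build}
\begin{algorithmic}[1]
\IF{$i=0$}
\STATE Emit a node $v$. Record the current values $\alpha_v$, $\beta_v$ and the current set of marks.
\ELSE
\STATE Run $\Build(i-1)$.
\STATE Let $\beta'=\beta$ and $m=(\alpha+\beta)/2$. Mark $m$ and set $\beta=m$.
\STATE Run $\Build(i-1)$ three more times.
\STATE Unmark $m$. With probability $1/4$, {\em accept} $m$ by setting $(\alpha,\beta)=(m,\beta')$.
\ENDIF
\end{algorithmic}
\end{algorithm}

The following facts hold by induction on $i$. During a call, $\alpha$ never decreases, $\alpha<\beta$, and $\beta$ never exceeds its value at the start of the call. There are at most $L$ marks at any time. They are distinct and at least $\beta$, and the newest is the smallest. The difference $\beta-\alpha$ is halved when a mark is created, and accepting the mark restores this halved value. Fewer than $k$ marks are created, so all the numbers are integers.

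Every execution emits $k$ nodes. We identify a node by its position in this sequence together with the coins flipped before it, and its parent is the node emitted just before it. This defines a tree of depth $k$. If $\pi(v)$ is the probability that $v$ is emitted, we set $K_v=\pi(v)/k$. We set $e_v(t)=1$ for $t=\beta_v-1$, and $e_v(t)=0$ otherwise. Each complete execution, of probability $\pi$ say, contributes a demand for $W\pi/k$ units at its last node. The deadline $d$ of this demand is the final value of $\alpha$.

Costs now have a simple meaning. Choose a random execution and a uniformly random node $u$ emitted by it. The ordering cost of a solution is $\E|S_u|$, and its holding cost is
\begin{equation}
\label{eq:hold}
W\cdot\Pr[\,t_u<\beta_u\le d\,],
\end{equation}
where $(t_v)$ is the route of the execution's demand. Let $\lambda_u$ be the number of marks recorded at $u$ that are accepted later in the execution.

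\begin{lemma}
\label{lem:frac}
We have $\Pr[\lambda_u<Q]\le1/W$, and the LP has a solution of cost at most $102$.
\end{lemma}
\begin{proof}
At each of the $L$ levels of recursion, $u$ lies in one of the last three subcalls with probability $3/4$, and the mark of that level is accepted with probability $1/4$. All these events are independent. So $\lambda_u$ is binomial with parameters $L$ and $3/16$, and
\[
\Pr[\lambda_u<Q]\le e^{3Q}\,\E\, e^{-3\lambda_u}
=e^{3Q}\Big(1-\tfrac3{16}(1-e^{-3})\Big)^L\le e^{3Q-0.19L}=1/W .
\]

Set $y_{v,\alpha_v}=1$, and $y_{v,m}=1/Q$ for each mark $m$ recorded at $v$. The ordering cost is at most $1+L/Q=101$.

To route the demand of an execution, consider at every moment a sorted list of $Q$ times. It consists of the $Q$ largest among $Q$ copies of $\alpha$ and the current marks that this execution will accept. No entry of the list ever decreases. Indeed, creating a mark can only raise entries, and removing a mark that is not accepted changes nothing. When a mark $m$ is accepted, it is the smallest mark and $\alpha$ becomes $m$, so the entries that are at most $m$ all become $m$. At the end every entry equals $d$.

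Reading the list at each emitted node thus gives $Q$ nondecreasing sequences of times, all meeting the deadline. Send a fraction $1/Q$ of the demand along each. This respects $y$. If $\lambda_u\ge Q$, then all $Q$ times at $u$ are marks, and so they are at least $\beta_u$. The holding cost is therefore at most $W\Pr[\lambda_u<Q]\le1$.
\end{proof}

\paragraph{Integral solutions.}
Fix an integral solution. For a call $X$ of $\Build$, let $\beta(X)$ be the value of $\beta$ when it returns. A node $u$ emitted during $X$ is {\em stranded in $X$} if there is no nondecreasing choice of order periods, from $u$ to the last node of $X$, that starts at or after $\beta_u$ and ends before $\beta(X)$. Let $\sigma(X)$ be the fraction of the nodes of $X$ that are stranded in $X$. For a call of $\Build(0)$ this fraction is $1$.

Any other call $X$ has four subcalls $X_1,\dots,X_4$, with $\beta(X_1)\ge\dots\ge\beta(X_4)$. We say that $X$ is {\em covered} if every node of $X_4$ has an order in the interval
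\[
I(X)=[\beta(X_3),\beta(X_1)).
\]
Let $\kappa_i$ be the expected fraction of the calls of $\Build(i)$ that are covered, and let $\kappa=\sum_{i=1}^L\kappa_i$. Covering many calls is expensive.

\begin{lemma}
\label{lem:cover}
The ordering cost is at least $\kappa/4$.
\end{lemma}
\begin{proof}
If a call $X'$ is equal to or nested in $X_4$, then $I(X')$ lies before $\beta(X_3)$, and so it is disjoint from $I(X)$. Hence a node has a separate order for each covered call whose fourth subcall contains it. The fourth subcall holds a quarter of the nodes of a call.
\end{proof}

On the other hand, covering few calls leaves many nodes stranded. The solution may decide which calls to cover after seeing where the stranded nodes are. To allow for this we track the logarithm of $\sigma$.

\begin{lemma}
\label{lem:strand}
For the outermost call $X$ we have $\E\ln\sigma(X)\ge-L/10-\kappa/2$.
\end{lemma}
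\begin{proof}
Consider any call $X$ with subcalls $X_1,\dots,X_4$, and write $\sigma_j=\sigma(X_j)$. Condition on all coins flipped before the last coin of $X$. This fixes the $\sigma_j$ and whether $X$ is covered.

If the mark of $X$ is not accepted, then $\beta(X)=\beta(X_4)$, and every node stranded in a subcall is stranded in $X$. Thus $\sigma(X)\ge(\sigma_1+\sigma_2+\sigma_3+\sigma_4)/4$. If the mark is accepted, then $\beta(X)=\beta(X_1)$ and $\sigma(X)\ge\sigma_1/4$. In particular, $\sigma$ is always positive.

If the mark is accepted and $X$ is not covered, we have the stronger bound $\sigma(X)\ge(\sigma_1+\sigma_2+\sigma_3)/4$. To see this, let $u$ be stranded in $X_2$ or $X_3$. Any nondecreasing choice of order periods that starts at $u$ at or after $\beta_u$ enters $X_4$ at or after $\beta(X_3)$. Some node of $X_4$ has no order in $I(X)$, so from that node on the periods are at least $\beta(X_1)$.

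Let $s_j=\ln\sigma_j$. For every probability vector $w$, concavity of the logarithm gives
\begin{equation}
\label{eq:jensen}
\ln\Big(\frac14\sum_{j:\,w_j>0}\sigma_j\Big)\ge\sum_{j:\,w_j>0}w_j\big(s_j-\ln(4w_j)\big).
\end{equation}
If $X$ is covered, apply \eqref{eq:jensen} with $w=(1,0,0,0)$ when the mark is accepted and $w=(0,\frac13,\frac13,\frac13)$ when it is not. Averaging over the last coin gives
\[
\E\ln\sigma(X)\ge\tfrac14\sum_js_j-\tfrac14\ln4-\tfrac34\ln\tfrac43\ge\tfrac14\sum_js_j-0.6 .
\]
If $X$ is not covered, use $w=(\frac13,\frac13,\frac13,0)$ when the mark is accepted and $w=(\frac29,\frac29,\frac29,\frac13)$ when it is not. This gives
\[
\E\ln\sigma(X)\ge\tfrac14\sum_js_j-\tfrac12\ln\tfrac{32}{27}\ge\tfrac14\sum_js_j-0.1 .
\]
Let $\Phi_i$ be the expected average of $\ln\sigma$ over the calls of $\Build(i)$. We have shown that $\Phi_i\ge\Phi_{i-1}-0.1-0.5\kappa_i$. Since $\Phi_0=0$, the lemma follows.
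\end{proof}

These two bounds show that every integral solution is expensive.

\begin{theorem}
\label{thm:gap}
For every integer $Q\ge1$ there is an instance of DLS of depth $k=4^{100Q}$, with linear holding costs and echelon rates in $\{0,1\}$, whose LP value is at most $102$ and whose optimal cost is at least $Q$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:frac} bounds the LP value. Consider an integral solution. If $\kappa\ge10Q$, then its ordering cost exceeds $Q$ by Lemma~\ref{lem:cover}. Otherwise, Lemma~\ref{lem:strand} and Jensen's inequality show that the random node $u$ is stranded in the outermost call with probability at least $e^{-15Q}$.

The route of the demand ends by period $d$, which is before the final value of $\beta$. So a stranded node $u$ has $t_u<\beta_u$. If $\lambda_u\ge1$, then $\alpha$ is at some time set to a mark that is at least $\beta_u$, and so $\beta_u\le d$. By \eqref{eq:hold} and Lemma~\ref{lem:frac}, the holding cost is at least
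\[
W\big(e^{-15Q}-\Pr[\lambda_u=0]\big)\ge e^Q-1\ge Q.\qedhere
\]
\end{proof}

Theorems~\ref{thm:log} and~\ref{thm:gap} determine the gap for time-varying rates, and Theorem~\ref{thm:star} shows that it is much smaller for stationary ones.

\begin{corollary}
Over trees of depth at most $k$, the integrality gap of the multicommodity relaxation of DLS is $\Theta(\log k)$. For stationary holding rates it is $O(\log^*k)$.
\end{corollary}

\end{document}
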